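\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\intcurr}{\mathbf{I}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\fillvol}{\operatorname{FillVol}}
\newcommand{\rstr}{\mathbin{\llcorner}}

\begin{document}

\title{A Short Proof of the Tetrahedral Compactness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tetrahedral and Sliced Filling Compactness
Theorems of Portegies and Sormani. It rests on one inequality: the sliced
filling volumes about a point bound from below the mass near that point of
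every integral current, up to an error linear in the flat distance. Applied
to the given spaces, the inequality yields a Gromov-Hausdorff limit. Applied
to the limit current, it shows that no point disappears. Convergence of
balls, continuity of filling volumes and gluing of spaces are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsic flat convergence was introduced by Sormani and Wenger
\cite{SW2} using the metric currents of Ambrosio and Kirchheim \cite{AK}.
Its applications range from the stability of the Positive Mass Theorem,
as in work of Lee and Sormani \cite{LS}, to the structure of
Gromov-Hausdorff limits \cite{SW1}. An intrinsic flat limit is always
countably rectifiable, so a Gromov-Hausdorff limit is rectifiable whenever
the two coincide. The difficulty is that oppositely oriented sheets can
cancel, even when every ball has a definite volume. The intrinsic flat limit
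may then be smaller than the Gromov-Hausdorff limit, or even zero.

Portegies and Sormani \cite{PS} ruled this out in two theorems, which had
been announced in \cite{Sor}. In this paper we reprove both in full
generality: the {\em Sliced Filling Compactness Theorem}
[Theorem~\ref{SF-compact}] and the {\em Tetrahedral Compactness Theorem}
[Theorem~\ref{tetra-compact}]. In dimension three, with the pointwise form of
its hypothesis, the latter reads as follows.

\begin{thm}[Portegies-Sormani]\label{tetra-3D}
Fix $r_0,C,V_0,D_0>0$ and $\beta\in(0,1)$. Let $M_i^3$ be closed oriented
Riemannian manifolds with $\vol(M_i)\le V_0$ and $\diam(M_i)\le D_0$.
Assume that for each $p\in M_i$ and $r\in(0,r_0]$ there are
$p_1,p_2\in\partial B(p,r)$ for which every one of the sets
\[
\partial B(p,r)\cap\partial B(p_1,t_1)\cap\partial B(p_2,t_2),
\qquad t_1,t_2\in[(1-\beta)r,(1+\beta)r],
\]
has at least two points, with mutual distances at least $Cr$. Then along a
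subsequence the Gromov-Hausdorff and intrinsic flat limits exist and
coincide. This common limit is nonzero and countably $\mathcal H^3$
rectifiable.
\end{thm}

The proof in \cite{PS}, like the earlier work of Sormani and Wenger
\cite{SW1}, carries a lower bound on filling volumes over to the spheres of
the limit space. To do so it estimates the flat distance between balls with
moving centers (Proposition 4.16) and controls the annuli which arise as
errors (Lemma 4.15). It also glues integral current spaces (Theorem 6.1) in
order to prove that the filling volume is continuous (Theorem 2.48). These
are combined into a criterion for the survival of points (Theorem 4.27).
The Gromov-Hausdorff limit comes from a separate estimate (Lemma 3.22 and
Theorem 3.23).

We never take a limit of balls, spheres or filling volumes. Instead we use
the limit current to fill a sphere of the given space. If
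$T-T'=U+\partial V$ and $B$ is a ball, then
\[
R=T\rstr B-\partial(V\rstr B)
\]
has exactly the same boundary as $T\rstr B$, so the hypothesis on $T$ bounds
its mass from below. But $R$ differs from $T'\rstr B$ only by a piece of $U$
and a slice of $V$. This gives an inequality between any two currents
[Theorem~\ref{compare}], and that inequality replaces all the results just
listed. It also bounds the Gromov-Hausdorff distance by a power of the
intrinsic flat distance [Corollary~\ref{holder}].

The results we quote are the standard slicing and compactness theorems, all
of which allow cancellation. No result of \cite{PS} is assumed. Both proofs
need to pass from weak to flat convergence, for which \cite{PS} relies on
Wenger's theorem \cite{W}. An optional Appendix reduces the case needed here
to the Euclidean theorem of Federer and Fleming, so that the isoperimetric
inequalities in metric spaces used in \cite{W} can be avoided as well.

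Several ideas are borrowed. The use of fillings of spheres to prevent
cancellation is due to Sormani and Wenger \cite{SW1}, and filling volumes
go back to Gromov \cite{Gr2}. Cutting a flat decomposition along a level set
is a classical step in the compactness theorem for minimizing currents
\cite[Theorem 34.5]{Sim}, and it also occurs in
\cite[Proposition 4.16 and Theorem 4.30]{PS}. That the slices of a filling
fill the slices is the observation behind \cite[Lemma 4.22]{PS}, and our
Lemma~\ref{tetra-SF} follows \cite[Lemma 3.24 and Theorem 3.38]{PS}. Our
contribution is to show that one comparison in a fixed space makes the
continuity theory unnecessary.

The two limits are also known to agree under curvature bounds, by work of
Li-Perales \cite{LP} and Matveev-Portegies \cite{MP}; see also
Mondino-Perales \cite{MoP}. N\'u\~nez-Zimbr\'on and Perales \cite{NP} have
generalized the tetrahedral property, deducing their compactness theorems
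from the results of \cite{PS}.

\medskip
\noindent{\bf Recommended Reading:}
Section~\ref{sect-back} states the results we quote. A reader who knows
\cite{AK} and \cite{SW2} may begin with Section~\ref{sect-SF}.

\section{Background}\label{sect-back}

Here we fix notation and recall the slicing and compactness theorems.
Throughout, $m\ge1$, $Z$ is a complete metric space, $\rho_p=d(p,\cdot)$ and
$B(p,r)=\{\rho_p<r\}$. Isometric embeddings preserve distances, and we
identify spaces and currents with their images under such maps.

\subsection{Review of Currents and their Slices}

We write $\intcurr_m(Z)$ for the $m$ dimensional integral currents of
\cite{AK}. Each $T\in\intcurr_m(Z)$ has a boundary,
$\partial T(f,\pi_1,\dots,\pi_{m-1})=T(1,f,\pi_1,\dots,\pi_{m-1})$, and a
mass measure $\|T\|$, which is the least measure satisfying
\begin{equation}\label{mass-def}
|T(f,\pi_1,\dots,\pi_m)|\le\prod_j\Lip(\pi_j)\int|f|\,d\|T\|.
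\end{equation}
Its mass is $\mass(T)=\|T\|(Z)$. By \cite[Theorem 4.6]{AK}, $\|T\|$ is
concentrated on
\[
\set(T)=\Big\{z\in Z:\ \liminf_{r\to0}r^{-m}\|T\|(B(z,r))>0\Big\},
\]
and this set is countably $\mathcal H^m$ rectifiable.

\begin{thm}[{\cite[Theorems 5.6 and 5.7]{AK}}]\label{slicing}
Let $S\in\intcurr_n(Z)$, let $k\le n$, and let $F:Z\to\R^k$ have
$1$-Lipschitz components. For almost every $t\in\R^k$ the slice
$\langle S,F,t\rangle$ lies in $\intcurr_{n-k}(Z)$ and, if $k<n$,
\begin{equation}\label{slice-bdry}
\partial\langle S,F,t\rangle=(-1)^k\langle\partial S,F,t\rangle .
\end{equation}
The masses of the slices satisfy
\begin{equation}\label{slice-mass}
\int_{\R^k}\mass(\langle S,F,t\rangle)\,dt\le\mass(S).
\end{equation}
If $n\ge1$ and $p\in Z$, then for almost every $r>0$ the restriction
$S\rstr B(p,r)$ is an integral current and
\begin{equation}\label{slice-ball}
\partial(S\rstr B(p,r))=(\partial S)\rstr B(p,r)+\langle S,\rho_p,r\rangle .
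\end{equation}
\end{thm}

Slicing commutes with isometric embeddings. When $k=0$, the slice is $S$
itself and integration over $\R^0$ is evaluation.

In a compact Riemannian manifold $M$, we say that $S\in\intcurr_n(M)$ has
{\em multiplicity one on} a Borel set $E$ if $E$ is countably $\mathcal H^n$
rectifiable, $\mathcal H^n(E)<\infty$, and $S$ is integration over $E$ with
some measurable orientation. For $n=0$ this means that $E$ is finite and
$S=\sum_{x\in E}\pm\delta_x$. The coarea formula identifies the slices of
such a current.

\begin{thm}[{\cite[4.3.8]{Fed}, \cite[Theorem 9.7]{AK}}]\label{coarea}
If $S\in\intcurr_n(M)$ has multiplicity one on $E$, and $F:M\to\R^k$ is
Lipschitz with $k\le n$, then $\langle S,F,t\rangle$ has multiplicity one on
$E\cap F^{-1}(t)$ for almost every $t$.
\end{thm}

\subsection{Review of Convergence}

Weak convergence of currents is pointwise convergence of the functionals.
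Under it, the mass of each open set is lower semicontinuous
\cite[Section 3]{AK}. The flat distance between $T,T'\in\intcurr_m(Z)$ is
\[
d_F^Z(T,T')=\inf\big\{\mass(U)+\mass(V):\ T-T'=U+\partial V,\
U\in\intcurr_m(Z),\ V\in\intcurr_{m+1}(Z)\big\}.
\]

\begin{thm}[Gromov \cite{Gr1}]\label{gromov}
Let $X_i$ be nonempty compact metric spaces of uniformly bounded diameter.
Suppose that for each $\epsilon>0$ the number of $\epsilon$-balls needed to
cover $X_i$ is bounded independently of $i$. Then a subsequence embeds
isometrically in one compact metric space $K$, and converges there in the
Hausdorff distance to a nonempty compact set.
\end{thm}

\begin{thm}[{\cite[Theorems 5.2 and 8.5]{AK}}]\label{AK-compact}
If $K$ is a compact metric space and $T_i\in\intcurr_m(K)$ have uniformly
bounded mass and boundary mass, then a subsequence converges weakly to some
$T_\infty\in\intcurr_m(K)$.
\end{thm}

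We regard $K$ as a subset of the Banach space $C(K)$ by means of the
isometric embedding $x\mapsto\rho_x$. The following is a special case of
\cite[Theorem 1.4]{W}; see also the Appendix.

\begin{thm}[Wenger]\label{weak-flat}
Let $K$ be a compact metric space. If $T_i\in\intcurr_m(K)$ have uniformly
bounded mass and boundary mass and converge weakly to
$T_\infty\in\intcurr_m(K)$, then $d_F^{C(K)}(T_i,T_\infty)\to0$.
\end{thm}

\subsection{Review of Integral Current Spaces and Filling Volumes}

An $m$ dimensional {\em integral current space} \cite{SW2} is a triple
$M=(X,d,T)$, where $T\in\intcurr_m(\bar X)$ is a current on the completion
of $X$ and $\set(T)=X$. Its mass is $\mass(T)$ and its boundary is
$(\set(\partial T),d,\partial T)$. A closed oriented Riemannian manifold is
an example, with $T$ given by integration and mass equal to volume. The
{\em intrinsic flat distance} $d_{\mathcal F}(M_1,M_2)$ is the infimum of
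$d_F^Z(T_1,T_2)$ over isometric embeddings of $\bar X_1$ and $\bar X_2$ into
a common complete space $Z$.

For $S\in\intcurr_n(Z)$ with $n\ge1$, the {\em filling volume}
$\fillvol(\partial S)$ is the infimum of the masses of the $n$ dimensional
integral current spaces whose boundary admits a current preserving isometry
onto $(\set(\partial S),d,\partial S)$. It does not depend on the ambient
space. Taking $(\set(R),d,R)$ as a competitor, we see that
\begin{equation}\label{competitor}
\fillvol(\partial S)\le\mass(R)\qquad
\text{whenever $R\in\intcurr_n(Z)$ and $\partial R=\partial S$.}
\end{equation}

\section{Sliced Filling Volumes and the Tetrahedral Property}\label{sect-SF}

We now recall from \cite{PS} the hypotheses of the two compactness theorems,
and check that the tetrahedral one implies the other
[Lemma~\ref{tetra-SF}].

\subsection{Sliced Filling Volumes}

\begin{defn}\label{def-SF}
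Let $(X,d,T)$ be an $m$ dimensional integral current space, $p\in X$ and
$0\le k\le m-1$. For each $r$ such that $T\rstr B(p,r)$ is an integral
current, put
\[
\SF_k(p,r)=\sup_F\int_{\R^k}
\fillvol\big(\partial\langle T\rstr B(p,r),F,t\rangle\big)\,dt .
\]
Here $F=(\rho_{q_1},\dots,\rho_{q_k})$, and the $q_j$ range over the
boundary of the ball $B(p,r)$ of $X$.
\end{defn}

We only ever bound this integrand pointwise, so the integral may be read as
an upper integral.

\subsection{Tetrahedral Property}

\begin{defn}\label{def-tetra}
Given $p_1,\dots,p_{m-1}\in\partial B(p,r)$ and $t\in\R^{m-1}$, let
\[
P(t)=\rho_p^{-1}(r)\cap\rho_{p_1}^{-1}(t_1)\cap\dots\cap
\rho_{p_{m-1}}^{-1}(t_{m-1}).
\]
Let $h(t)$ be the infimum of the distances between distinct points of
$P(t)$, with $h(t)=0$ if $P(t)$ is empty. The {\em integral $C,\beta$
tetrahedral property} holds at $p$ for radius $r$ if the $p_j$ can be chosen
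so that
\[
\int_{[(1-\beta)r,(1+\beta)r]^{m-1}}h(t)\,dt\ge C(2\beta)^{m-1}r^m .
\]
The {\em $C,\beta$ tetrahedral property} is the stronger requirement that
$h\ge Cr$ on this cube.
\end{defn}

\begin{lem}\label{tetra-SF}
Let $M^m$ be a closed oriented Riemannian manifold and $p\in M$. For almost
every $r>0$ and every choice of $p_1,\dots,p_{m-1}\in\partial B(p,r)$,
\[
\SF_{m-1}(p,r)\ge\int_{\R^{m-1}}h(t)\,dt .
\]
\end{lem}

\begin{proof}
Let $T$ be integration over $M$. Since $\partial T=0$,
Theorem~\ref{coarea} and \eqref{slice-ball} show that
$\partial(T\rstr B(p,r))$ has multiplicity one on $\rho_p^{-1}(r)$ for almost
every $r$. Fix such an $r$, then choose any $p_j$, and put
$F=(\rho_{p_1},\dots,\rho_{p_{m-1}})$. By \eqref{slice-bdry} and
Theorem~\ref{coarea} again, for almost every $t$ the set $P(t)$ is finite and
\[
Q_t:=\partial\langle T\rstr B(p,r),F,t\rangle=\sum_{x\in P(t)}\pm\delta_x .
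\]
The signs sum to zero because $Q_t$ is a boundary, so $P(t)$ is not a single
point.

It remains to see that $\fillvol(Q_t)\ge h(t)$, and we may assume that $P(t)$
contains a point $x$. Let $(X',d',R)$ be any filling of $Q_t$, so that
$P(t)\subset\bar X'$ isometrically and $\partial R=Q_t$. The $1$-Lipschitz
function $g=\max\{h(t)-d'(x,\cdot),0\}$ vanishes on $P(t)\setminus\{x\}$.
Hence $h(t)=|\partial R(g)|=|R(1,g)|\le\mass(R)$.
\end{proof}

\section{Masses of Balls from Flat Distances}\label{sect-compare}

This section contains the inequality on which the proof rests. Note that
nothing is assumed about the second current $T'$.

\begin{thm}\label{compare}
Let $(X,d,T)$ be an $m$ dimensional integral current space with
$\bar X\subset Z$. Let $p\in X$, $0\le k\le m-1$ and $0<a<b$. If
$\SF_k(p,r)\ge c$ for almost every $r\in(a,b)$, then every
$T'\in\intcurr_m(Z)$ satisfies
\begin{equation}\label{main}
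\|T'\|(B(p,b))\ \ge\ c-\Big(1+\frac1{b-a}\Big)\,d_F^Z(T,T').
\end{equation}
\end{thm}

\begin{proof}
Write $T-T'=U+\partial V$ with $U\in\intcurr_m(Z)$ and
$V\in\intcurr_{m+1}(Z)$, and let $B=B(p,r)\subset Z$. By \eqref{slice-ball},
for almost every $r\in(a,b)$ we have an integral current
\begin{equation}\label{R}
R:=T\rstr B-\partial(V\rstr B)=(T'+U)\rstr B-\langle V,\rho_p,r\rangle .
\end{equation}

The first expression gives $\partial R=\partial(T\rstr B)$. Any map $F$ in
Definition~\ref{def-SF} consists of distance functions, so it is defined on
all of $Z$ and has $1$-Lipschitz components. By \eqref{slice-bdry}, the
slices $\langle R,F,t\rangle$ and $\langle T\rstr B,F,t\rangle$ have the same
boundary for almost every $t$. So \eqref{competitor} and \eqref{slice-mass}
give
\[
\SF_k(p,r)\le\sup_F\int_{\R^k}\mass(\langle R,F,t\rangle)\,dt\le\mass(R).
\]

The second expression in \eqref{R} now shows that, for almost every
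$r\in(a,b)$,
\[
c\le\|T'\|(B(p,b))+\mass(U)+\mass(\langle V,\rho_p,r\rangle).
\]
By \eqref{slice-mass}, the average of the last term over $(a,b)$ is at most
$\mass(V)/(b-a)$. Averaging, and then taking the infimum over $U$ and $V$,
we obtain \eqref{main}.
\end{proof}

The following consequence is not needed for the compactness theorems. It
requires no bound on mass or diameter.

\begin{cor}\label{holder}
Let $M_1$ and $M_2$ be nonzero precompact $m$ dimensional integral current
spaces with $\SF_k(p,r)\ge Cr^m$ for all points $p$ and almost every
$r\in(0,r_0)$. Then for $0<b\le\min\{1,r_0\}$,
\[
d_{\mathcal F}(M_1,M_2)<\frac{C\,b^{m+1}}{3\cdot2^m}
\quad\Longrightarrow\quad d_{GH}(\bar X_1,\bar X_2)\le b .
\]
\end{cor}

\begin{proof}
Embed both spaces in some $Z$ so that $d_F^Z(T_1,T_2)$ obeys the same strict
bound. For $p\in X_1$, inequality \eqref{main} with $a=b/2$ and $c=Ca^m$
gives $\|T_2\|(B(p,b))>0$. So $B(p,b)$ meets $X_2$. Now exchange the two
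spaces.
\end{proof}

\section{Compactness Theorems}

We can now prove Theorems 5.1 and 5.2 of \cite{PS}. The first follows by
applying Theorem~\ref{compare} twice. The second reduces to the first by
Lemma~\ref{tetra-SF}.

\subsection{Sliced Filling Compactness Theorem}

\begin{thm}\label{SF-compact}
Fix $r_0,C_{SF},V_0,A_0,D_0>0$ and $0\le k\le m-1$. Let
$M_i=(X_i,d_i,T_i)$ be nonzero $m$ dimensional integral current spaces with
\[
\mass(M_i)\le V_0,\qquad\mass(\partial M_i)\le A_0,\qquad\diam(M_i)\le D_0 .
\]
Assume that $\SF_k(p,r)\ge C_{SF}\,r^m$ for every $p\in X_i$ and almost every
$r\in(0,r_0)$. Then there is a compact nonzero integral current space
$(Y,d,T_\infty)$ which is both the Gromov-Hausdorff limit and the intrinsic
flat limit of a subsequence. In particular $Y$ is countably $\mathcal H^m$
rectifiable. Moreover,
\begin{equation}\label{density}
\|T_\infty\|(B(y,r))\ge C_{SF}\,r^m\qquad\text{for all $y\in Y$ and
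$r\in(0,r_0]$.}
\end{equation}
\end{thm}

\begin{proof}
Theorem~\ref{compare} applies at each $p\in X_i$, with $c=C_{SF}\,a^m$,
whenever $0<a<b\le r_0$.

First take $T'=T_i$ and let $a\uparrow b$. This gives
$\|T_i\|(B(p,b))\ge C_{SF}\,b^m$, so a $2b$-separated subset of $X_i$ has at
most $V_0/(C_{SF}\,b^m)$ points. Thus the $\bar X_i$ are compact and satisfy
the hypotheses of Theorem~\ref{gromov}. By that theorem and
Theorems~\ref{AK-compact} and~\ref{weak-flat}, we may pass to a subsequence
lying in one space $Z=C(K)$, where
\[
d_H^Z(\bar X_i,Y)\to0\qquad\text{and}\qquad d_F^Z(T_i,T_\infty)\to0
\]
for a nonempty compact set $Y$ and a weak limit $T_\infty\in\intcurr_m(Z)$.
Each point outside $Y$ has a neighborhood which misses $\bar X_i$ for large
$i$. By lower semicontinuity of mass, $T_\infty$ is therefore supported in
$Y$, and so $\set(T_\infty)\subset Y$.

Next take $T'=T_\infty$. Given $y\in Y$, choose $p_i\in X_i$ converging to
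$y$. If $0<a<b<r\le r_0$, then for large $i$ we have
$B(p_i,b)\subset B(y,r)$, and hence
\[
\|T_\infty\|(B(y,r))\ \ge\
C_{SF}\,a^m-\Big(1+\frac1{b-a}\Big)\,d_F^Z(T_i,T_\infty).
\]
Letting $i\to\infty$, and then $a,b\uparrow r$, proves \eqref{density}. So
$\set(T_\infty)=Y$. Thus $(Y,d,T_\infty)$ is a nonzero integral current
space, and it is the limit in both senses.
\end{proof}

\subsection{Tetrahedral Compactness Theorem}

As in \cite{PS}, the manifolds have no boundary. They are oriented so that
intrinsic flat convergence is defined.

\begin{thm}\label{tetra-compact}
Fix $r_0,C,V_0,D_0>0$ and $\beta\in(0,1)$. Let $M_i^m$ be closed oriented
Riemannian manifolds with $\vol(M_i)\le V_0$ and $\diam(M_i)\le D_0$. Assume
that the $C,\beta$ tetrahedral property, or just its integral version, holds
at every point for every radius $r\le r_0$. Then a subsequence has one and
the same nonzero integral current space as its Gromov-Hausdorff limit and
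its intrinsic flat limit. This limit is countably $\mathcal H^m$ rectifiable.
\end{thm}

\begin{proof}
By Lemma~\ref{tetra-SF}, the hypotheses of Theorem~\ref{SF-compact} hold with
$k=m-1$ and $C_{SF}=C(2\beta)^{m-1}$.
\end{proof}

Taking $m=3$ gives Theorem~\ref{tetra-3D}.

\section{Appendix: Flat Convergence on Compact Sets}

Wenger's theorem holds without any compactness of the supports. The compact
case, Theorem~\ref{weak-flat}, follows from the Euclidean one by a finite
rank approximation. This way of approximating currents is well known; see
for example \cite[Section 5]{Sch}. We use two standard facts.

\smallskip
(A) {\em Let $E$ be a finite dimensional normed space. If
$S_i\in\intcurr_m(E)$ are supported in one compact set, have uniformly
bounded mass and boundary mass, and converge weakly to $0$, then
$d_F^E(S_i,0)\to0$.}

This is the Federer-Fleming theorem \cite[4.2.17]{Fed}. It applies because
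$E$ is bi-Lipschitz to a Euclidean space, where compactly supported metric
and classical integral currents correspond with comparable masses
\cite[Theorem 11.1]{AK}.

\smallskip
(B) {\em Let $H:[0,1]\times K\to Z$ be $\epsilon$-Lipschitz in its first
variable and $1$-Lipschitz in its second. Then every $S\in\intcurr_m(K)$
satisfies}
\[
d_F^Z(H_{1\#}S,H_{0\#}S)\le(m+1)\,\epsilon\,\big(\mass(S)+\mass(\partial S)\big).
\]

Indeed, the homotopy formula \cite[Proposition 3.4]{BWY} is the identity of
integral currents
\[
H_{1\#}S-H_{0\#}S=H_\#([0,1]\times\partial S)+\partial H_\#([0,1]\times S).
\]
For $S'\in\intcurr_n(K)$, the product $[0,1]\times S'$ is defined as a sum of
$n+1$ terms, each containing one derivative in the first variable. Applying
\eqref{mass-def} to each term, as in \cite[Section 3.2]{W}, gives
$\mass(H_\#([0,1]\times S'))\le(n+1)\,\epsilon\,\mass(S')$.

\begin{proof}[Proof of Theorem~\ref{weak-flat}]
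Put $Z=C(K)$ and $S_i=T_i-T_\infty$, and let $\Lambda$ bound
$\mass(S_i)+\mass(\partial S_i)$. Given $\epsilon>0$, take a finite partition
of unity $\{\psi_j\}$ on $K$ subordinate to balls $B(x_j,\epsilon)$. Define
$L:Z\to Z$ by $Lf=\sum_jf(x_j)\psi_j$. This linear map has finite rank and
norm at most $1$. It moves each $1$-Lipschitz function, and so each point of
$K\subset Z$, by at most $\epsilon$. Applying (B) to
$H(s,x)=(1-s)Lx+sx$ gives
\[
d_F^Z(S_i,0)\le(m+1)\,\epsilon\Lambda+d_F^{L(Z)}(L_\#S_i,0).
\]
The last term tends to $0$ by (A), and $\epsilon$ was arbitrary.
\end{proof}

\end{document}
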